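\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}

\begin{document}

\title[Scalar curvature of almost-K\"ahler metrics]{A Short Proof of the Kim--Sung Theorem on Almost-K\"ahler Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{almost-K\"ahler metric, prescribed scalar curvature, corrugation}
\subjclass[2020]{53C21, 53C15, 53D05}

\begin{abstract}
Kim and Sung showed that, on a closed symplectic manifold of dimension at least four, a smooth function taking both a negative value and the value zero is the scalar curvature of an almost-K\"ahler metric in the given deformation class. We give a short direct proof, based on one explicit oscillation and one fixed point argument. The proof does not use the zero of the function, so it also confirms their expectation that a negative value is enough.
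\end{abstract}

\maketitle

\section{Introduction}

It is a classical problem of Riemannian geometry to decide which functions on a closed manifold are scalar curvatures. Kazdan and Warner \cite{KW1,KW2} solved it in dimension $\geq 3$. One part of their answer is free of topology: a smooth function occurs as soon as it takes a negative value.

The same problem can be posed for the metrics attached to a symplectic structure. Throughout, $(M,\omega)$ is a closed connected symplectic manifold of dimension $2n\geq 4$. A Riemannian metric $g$ is \emph{$\omega$-almost-K\"ahler}, or \emph{compatible} with $\omega$, if $g=\omega(\cdot,J\cdot)$ for an almost complex structure $J$. We write $s(g)$ for its scalar curvature. The \emph{deformation class} $[[\omega]]$ consists of the symplectic forms obtained from $\omega$ by diffeomorphisms and by paths of symplectic forms. A metric is \emph{in} $[[\omega]]$ if it is compatible with one of these forms.

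Kim and Sung \cite[Theorems 1.2 and 6.1]{KS} proved that a smooth function which has a negative value and a zero is the scalar curvature of a metric in $[[\omega]]$. Their proof rests on Kim's Lohkamp-type construction of compatible metrics with negative scalar curvature \cite{Ki}. To make the linearized scalar curvature surjective, they insert a piece of the Kodaira--Thurston metric, solve an overdetermined system on that piece, and apply unique continuation for a fourth-order operator. They finish with the approximation theorem of Kazdan and Warner.

Our proof needs neither Kim's theorem nor a metric with surjective linearization. It starts from an arbitrary compatible metric and gives the following statement, in which $\omega$ is kept fixed.

\begin{thm}\label{fixed}
Let $g_0$ be a smooth $\omega$-almost-K\"ahler metric, let $f_0<s(g_0)$ be a smooth function, and let $2n<p<\infty$. Then there is $\eta>0$ such that every smooth function $f$ with $\|f-f_0\|_{L^p}<\eta$ is the scalar curvature of a smooth $\omega$-almost-K\"ahler metric.
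\end{thm}

In particular, every sufficiently negative constant is such a scalar curvature. The case of constant $f_0$ quickly yields the main theorem.

\begin{thm}\label{main}
Let $f$ be a smooth function on $M$ which takes a negative value. Then there are a constant $c>0$ and a diffeomorphism $\varphi$ isotopic to the identity such that $f$ is the scalar curvature of a smooth metric compatible with $c\,\varphi^*\omega$. This metric is in $[[\omega]]$.
\end{thm}

Theorem \ref{main} contains the theorem of Kim and Sung. The removal of the hypothesis that $f$ has a zero, and the existence of metrics of negative constant scalar curvature, are both left open in the introduction of \cite{KS}.

The idea is as follows. Let $L$ be the linearized scalar curvature at $g_0$. A function $\psi$ determines the deformation $L^*\psi$ of $g_0$, which changes the scalar curvature by $LL^*\psi$ to first order. A rapid oscillation then lowers the scalar curvature, in a weak sense, by any positive function we like. We lower it by $s(g_0)-f_0-\psi$. Up to small errors the result is
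\[
f_0+(LL^*+1)\psi ,
\]
and $LL^*+1$ is invertible whether or not $L$ is surjective.

Several ingredients come from the Riemannian theory. Lohkamp \cite{Lo} showed that $C^0$-small changes of a metric lower its scalar curvature by an almost prescribed amount. Aliouane, Rifford and Theilli\`ere \cite{ART} reproved this by corrugation. Our oscillation is a symplectic version of the leading term of theirs, and a weak norm lets us omit their second-order corrector. Exact prescription was obtained by Wan \cite{Wa} and by Mahamat and Rifford \cite{MR} through conformal changes, which do not preserve compatibility with $\omega$. Touati and Wan \cite{TW} instead linearize at an oscillating metric, built to high order, whose large Ricci curvature removes the cokernel. Here we linearize only at $g_0$ and let the amplitude of the oscillation depend on the unknown. The substitution $h=L^*\psi$ goes back to Fischer and Marsden \cite{FM} and is also used in \cite{KS}. Composing $f$ with a diffeomorphism is the device of \cite{KW1}.

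Section 2 contains two pointwise computations, and section 3 describes the oscillation. We prove Theorem \ref{fixed} in section 4 and Theorem \ref{main} in section 5. The analytic results taken from the literature are standard linear elliptic theory, stated in section 3, and Schauder's fixed point theorem.

\section{Some computations in Darboux coordinates}

In this section we work in coordinates with $\omega=\sum_{i=1}^n dx_{2i-1}\wedge dx_{2i}$. A metric is compatible with $\omega$ exactly when its matrix $(g_{ij})$ is symplectic. In particular $\det(g_{ij})=1$, and this makes the second-order part of the scalar curvature linear in the inverse matrix $(g^{ij})$.

For a tensor $T_{kij}$ symmetric in $i,j$, define a quadratic form by the following expression in a $g$-orthonormal basis:
\[
Q_g(T)=\frac12\sum_{i,j,k}T_{kij}T_{ikj}-\frac14\sum_{i,j,k}T_{kij}^2 .
\]
In an arbitrary basis its coefficients are polynomials in the $g^{ij}$. Write $(\pa g)_{kij}=\pa_kg_{ij}$. The next formula is classical.

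\begin{lem}
If $\det(g_{ij})=1$, then
\begin{equation}\label{scal}
s(g)=-\pa_i\pa_jg^{ij}+Q_g(\pa g).
\end{equation}
\end{lem}

\begin{proof}
Since $\Gamma^k_{ki}=0$, we have $s(g)=g^{ij}(\pa_k\Gamma^k_{ij}-\Gamma^k_{il}\Gamma^l_{jk})$. The identity $\pa_kg^{ij}=-\Gamma^i_{kl}g^{lj}-\Gamma^j_{kl}g^{il}$ gives $g^{ij}\Gamma^k_{ij}=-\pa_lg^{lk}$, and then
\[
g^{ij}\pa_k\Gamma^k_{ij}=-\pa_k\pa_lg^{kl}+2g^{ij}\Gamma^k_{il}\Gamma^l_{jk}.
\]
Hence $s(g)=-\pa_i\pa_jg^{ij}+g^{ij}\Gamma^k_{il}\Gamma^l_{jk}$. Make a linear change of coordinates so that $g_{ij}=\delta_{ij}$ at a given point, and put $T=\pa g$. There
\[
4\sum_{i,k,l}\Gamma^k_{il}\Gamma^l_{ik}=\sum_{i,k,l}\big(T_{ikl}^2-(T_{lik}-T_{kil})^2\big)=4Q_g(T).\qedhere
\]
\end{proof}

The linear map which multiplies $x_3$ by $e^t$ and $x_4$ by $e^{-t}$ is symplectic. So it takes a compatible matrix $g$ to a compatible matrix $g(t)$. Explicitly, put $\nu_3=1$, $\nu_4=-1$, all other $\nu_i=0$, and $\nu_{ij}=\nu_i+\nu_j$. Then, without summation,
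\[
g(t)_{ij}=e^{\nu_{ij}t}g_{ij},\qquad g(t)^{ij}=e^{-\nu_{ij}t}g^{ij},\qquad \dot g_{ij}:=\tfrac{d}{dt}\big|_{t=0}\,g(t)_{ij}=\nu_{ij}g_{ij}.
\]
Note that $g(t)^{11}$ does not depend on $t$.

\begin{lem}\label{sign}
The smooth function $q(g):=-Q_g(dx_1\otimes\dot g)$ of the positive definite matrix $g$ is positive.
\end{lem}

\begin{proof}
Take a $g$-orthonormal basis $e_1,\dots,e_{2n}$ with $e_1$ parallel to the gradient of $x_1$. As $g(t)^{11}$ is constant, $\dot g(e_1,e_1)=0$. Therefore
\[
\frac{q(g)}{|dx_1|_g^2}=\frac14\sum_{i,j}\dot g(e_i,e_j)^2-\frac12\sum_j\dot g(e_1,e_j)^2=\frac14\sum_{i,j\geq2}\dot g(e_i,e_j)^2 .
\]
The vectors $e_2,\dots,e_{2n}$ span $\ker dx_1$. This space contains $\pa_3$, and $\dot g(\pa_3,\pa_3)=2g_{33}>0$.
\end{proof}

\section{Almost-K\"ahler deformation by oscillation}

We first fix the function spaces. Let $g_0$ be a smooth compatible metric, with almost complex structure $J$. Let $2n<p<\infty$ and $0<\alpha<1-2n/p$. Norms, divergences and adjoints are taken with respect to $g_0$, and $\|\cdot\|_{k,\alpha}$ is the norm of $C^{k,\alpha}$. The space $C^{-1,\alpha}$ consists of the distributions $\operatorname{div}X+y$, where the vector field $X$ and the function $y$ are of class $C^{0,\alpha}$. Its norm is the infimum of $\|X\|_{0,\alpha}+\|y\|_{0,\alpha}$ over such representations. We use two standard facts.

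\begin{itemize}
\item[(E1)] Let $P$ be a formally self-adjoint elliptic operator of order four on functions on $M$, with smooth coefficients and trivial kernel. Then $P$ is an isomorphism $C^{3,\alpha}\to C^{-1,\alpha}$ and $W^{4,p}\to L^p$. Indeed, $P^{-1}$ is a pseudodifferential operator of order $-4$; see \cite[Chapter 13, \S\S6, 8]{Ta}.

\item[(E2)] Let $B'\Subset B$ be Euclidean balls, and let $A^{ijkl}\in C^{0,\alpha}(\overline B)$ satisfy $A^{ijkl}\xi_i\xi_j\xi_k\xi_l\geq\lambda|\xi|^4$ with $\lambda>0$. If $v\in C^{3,\alpha}(\overline B)$ solves $\pa_i(A^{ijkl}\pa_j\pa_k\pa_lv)=\pa_iX^i$, then
\[
\|v\|_{C^{3,\alpha}(B')}\leq C\big(\|X\|_{C^{0,\alpha}(B)}+\|v\|_{C^0(B)}\big),
\]
with $C$ independent of $v$ and $X$. This is the interior Schauder estimate in divergence form \cite[Chapter III]{ADN}.
\end{itemize}
The inclusion $W^{4,p}\subset C^{3,\alpha}$ is compact. So (E1), applied to $\Delta^2+1$, shows that \emph{$L^p$ is compactly embedded in $C^{-1,\alpha}$}.

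The compatible metrics are exactly the metrics $g_0e^h:=g_0(\cdot,e^h\cdot)$, where $h$ is a symmetric $2$-tensor with $h(J\cdot,J\cdot)=-h$, regarded as an endomorphism by means of $g_0$; see \cite{Bl}. For a compatible metric of class $C^{1,\alpha}$, formula \eqref{scal} defines $s(g)\in C^{-1,\alpha}$. Convergence of metrics in $C^1$ implies convergence of the right side of \eqref{scal} as distributions. Approximating $h$ by smooth tensors, we see that this definition does not depend on the Darboux chart.

Now cover $M$ by finitely many coordinate balls $B_1,\dots,B_N$, each relatively compact in a Darboux chart. The open sets $U_i=B_i\setminus\bigcup_{j<i}\overline{B_j}$ are disjoint, and their union $U$ has full measure. On $U_i$ we use the coordinates of $B_i$. In this way the constructions of section 2 are defined on all of $U$.

Fix $\chi\in C_c^\infty(U)$. For a compatible metric $g$, a positive function $u$ and $0<\eps<1$, put
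\begin{equation}\label{osc}
\Phi_\eps(g,u)=g(\tau),\qquad \tau=\eps a\sin(x_1/\eps),\qquad a=\chi\sqrt{2u/q(g)}
\end{equation}
on $U$, and $\Phi_\eps(g,u)=g$ outside the support of $\chi$. This is a compatible metric on $M$. Its value at $x$ is a smooth function of $x$, $g(x)$ and $u(x)$.

\begin{prop}\label{lower}
As $\eps\to0$,
\[
s(\Phi_\eps(g,u))\longrightarrow s(g)-\chi^2u\qquad\text{in }C^{-1,\alpha},
\]
uniformly when $g$, $g^{-1}$, $u$ and $1/u$ stay bounded in $C^{1,\alpha}$.
\end{prop}

\begin{proof}
Write $\tilde g=\Phi_\eps(g,u)$. The metric changes only on the support of $\chi$, and we treat the two terms of \eqref{scal} there. By Lemma \ref{sign}, $a$ is bounded in $C^{1,\alpha}$.

The function $\eps\sin(x_1/\eps)$ has $C^{0,\alpha}$ norm $O(\eps^{1-\alpha})$. The same therefore holds for $\tau$, and for $\pa_k\tau$ when $k\neq1$. So the differences
\[
b^{ij}=\tilde g^{ij}-g^{ij}=(e^{-\nu_{ij}\tau}-1)g^{ij}
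\]
satisfy $\|\pa_kb^{ij}\|_{0,\alpha}=O(\eps^{1-\alpha})$ for $k\neq1$. Since $b^{11}=0$, each nonzero term of the sum $\pa_i\pa_jb^{ij}$ has the form $\pa_l(\pa_kb^{ij})$ with $k\neq1$. Thus
\[
\|\pa_i\pa_jb^{ij}\|_{-1,\alpha}=O(\eps^{1-\alpha}).
\]

For the second term we have, in the supremum norm,
\[
\tilde g=g+O(\eps),\qquad \pa\tilde g=\pa g+a\cos(x_1/\eps)\,dx_1\otimes\dot g+O(\eps).
\]
Expand the quadratic form, using $a^2q(g)=2\chi^2u$ and $2\cos^2\theta=1+\cos2\theta$. We get
\[
Q_{\tilde g}(\pa\tilde g)=Q_g(\pa g)-\chi^2u+w_1\cos(x_1/\eps)+w_2\cos(2x_1/\eps)+O(\eps).
\]
Here $w_1$ is the coefficient of the cross term and $w_2=-\chi^2u$. Both are independent of $\eps$, vanish outside the support of $\chi$, and are bounded in $C^{0,\alpha}$.

For fixed $w_m$, the Riemann--Lebesgue lemma shows that $w_m\cos(mx_1/\eps)$ tends to zero weakly in $L^p$. By the compact embedding, it tends to zero in the norm of $C^{-1,\alpha}$. This convergence is uniform, because the $w_m$ range over a precompact subset of $C^0$ and multiplication by the cosine is bounded from $C^0$ to $L^p$ independently of $\eps$.
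\end{proof}

\section{Prescribing scalar curvature with a fixed symplectic form}

In this section we prove Theorem \ref{fixed}.

Let $r$ be the Ricci tensor of $g_0$. For a symmetric $2$-tensor $k$, put $k^-=\frac12(k-k(J\cdot,J\cdot))$. Tensors with $h=h^-$ are trace-free. So by \cite[1.174]{Be}, the derivative of $h\mapsto s(g_0e^h)$ at $0$ and its formal adjoint are
\[
Lh=\nabla^i\nabla^jh_{ij}-\langle r,h\rangle,\qquad L^*\psi=(\nabla d\psi)^--\psi\,r^- .
\]
The operator $P=LL^*+1$ is self-adjoint and positive. Its principal symbol is $|(\xi\otimes\xi)^-|^2=\frac12|\xi|^4$. Hence (E1) applies to it.

For $\psi\in C^{3,\alpha}$, put $g_\psi=g_0e^{L^*\psi}$. The metric $g_0e^h$ and its inverse are given by power series in $h$ which converge in $C^{1,\alpha}$. Substituting them in \eqref{scal}, we find for $\|\psi\|_{3,\alpha}\leq1$ that
\begin{equation}\label{taylor}
s(g_\psi)=s(g_0)+LL^*\psi+R(\psi),\qquad \|R(\psi)\|_{-1,\alpha}\leq C\|\psi\|_{3,\alpha}^2 .
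\end{equation}

Let $u_0=s(g_0)-f_0>0$. For $0<\delta<\min\{1,\frac12\min u_0\}$ and $\chi\in C_c^\infty(U)$, define
\[
K=\{\psi:\|\psi\|_{3,\alpha}\leq\delta\},\qquad \tilde g_\psi=\Phi_\eps(g_\psi,\,u_0-\psi)\quad(\psi\in K).
\]

\begin{proof}[Proof of Theorem \ref{fixed}]
By Proposition \ref{lower},
\[
s(\tilde g_\psi)=s(g_\psi)-\chi^2(u_0-\psi)+E_\eps(\psi),
\]
where, for fixed $\delta$ and $\chi$, $E_\eps\to0$ in $C^{-1,\alpha}$ uniformly on $K$. Together with \eqref{taylor}, this gives
\[
s(\tilde g_\psi)=f_0+P\psi+R(\psi)+(1-\chi^2)(u_0-\psi)+E_\eps(\psi).
\]
The equation $s(\tilde g_\psi)=f$ says that $\psi$ is a fixed point of the map
\begin{align*}
\mathcal T\psi&:=\psi+P^{-1}\big(f-s(\tilde g_\psi)\big)\\
&\phantom{:}=P^{-1}\big\{-R(\psi)-(1-\chi^2)(u_0-\psi)-E_\eps(\psi)+(f-f_0)\big\}.
\end{align*}
We arrange that each of the four terms contributes at most $\delta/4$ to $\|\mathcal T\psi\|_{3,\alpha}$ for all $\psi\in K$. The choices are made in this order.
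\begin{enumerate}
\item Choose $\delta$ small. This handles the first term, by \eqref{taylor}.
\item Choose $\chi$ with $\|1-\chi^2\|_{L^p}$ small. This is possible because $U$ has full measure, and it handles the second term because $|u_0-\psi|\leq2\max u_0$.
\item Choose $\eps$ small. This handles the third term.
\item Choose $\eta$ small. This handles the last term whenever $\|f-f_0\|_{L^p}<\eta$.
\end{enumerate}
In (1) and (3) we also take $\delta$ and $\eps$ small enough for Lemma \ref{smooth} below. Now $\mathcal T(K)\subset K$.

The set $K$ is convex and compact in $C^3(M)$, and $\mathcal T$ is continuous in that topology. Indeed, if $\psi_m\to\psi$ in $C^3$ within $K$, then $\tilde g_{\psi_m}\to\tilde g_\psi$ in $C^1$. Hence $P\mathcal T\psi_m\to P\mathcal T\psi$ as distributions. Since $P$ is injective, $\mathcal T\psi$ is the only possible limit point of the sequence $\mathcal T\psi_m$ in the compact set $K$.

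By Schauder's theorem \cite[Theorem 11.1]{GT}, a continuous self-map of a nonempty compact convex subset of a Banach space has a fixed point. So $s(\tilde g_\psi)=f$ for some $\psi\in K$. By Lemma \ref{smooth}, $\psi$ is smooth, and then so is $\tilde g_\psi$.
\end{proof}

\begin{lem}\label{smooth}
Suppose that $\delta$ is small, independently of $\chi$, and that $\eps$ is small, depending on $\chi$. If $\psi\in K$ and $s(\tilde g_\psi)$ is smooth, then $\psi$ is smooth.
\end{lem}

\begin{proof}
In a Darboux chart, $\tilde g_\psi^{ij}$ is a smooth function of $x$ and the $2$-jet of $\psi$. Let $-A^{ijkl}$ be its derivative with respect to the variable $\pa_k\pa_l\psi$, evaluated along $\psi$. Then \eqref{scal} takes the form
\begin{equation}\label{pde}
\pa_i(A^{ijkl}\pa_j\pa_k\pa_l\psi)=F,
\end{equation}
where $F$ is a smooth function of $x$ and the $3$-jet of $\psi$. In particular $A\in C^{1,\alpha}$ and $F\in C^{0,\alpha}$.

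By \eqref{osc}, the pointwise map $g\mapsto\Phi_\eps(g,u)$ and its derivative in $g$ differ from the identity by $O(\eps)$. Also $\|L^*\psi\|_{C^0}=O(\delta)$. Hence
\[
A^{ijkl}\xi_i\xi_j\xi_k\xi_l=\big(\tfrac12+O(\delta)+O(\eps)\big)|\xi|^4,
\]
where only the term $O(\eps)$ depends on $\chi$. So \eqref{pde} is elliptic.

The rest is the usual bootstrap. Let a subscript $t$ denote the difference quotient of step $t$ in a coordinate direction $e$. Then
\[
\pa_i(A^{ijkl}\pa_j\pa_k\pa_l\psi_t)=\pa_e\!\int_0^1F(\cdot+\theta te)\,d\theta-\pa_i\big(A_t^{ijkl}\,(\pa_j\pa_k\pa_l\psi)(\cdot+te)\big).
\]
The right side is the divergence of a vector field which is bounded in $C^{0,\alpha}$ as $t\to0$. By (E2), $\psi_t$ is locally bounded in $C^{3,\alpha}$, and so $\psi\in C^{4,\alpha}$. Now \eqref{pde} is a classical equation for $\psi$ whose coefficients and right side involve at most three derivatives of $\psi$. Repeated use of Schauder regularity gives $\psi\in C^\infty$.
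\end{proof}

\section{Proof of Theorem \ref{main}}

We need only the simplest case of the approximation theorem of Kazdan and Warner \cite{KW1}, in which the function to be approximated is constant. It has a direct proof.

\begin{lem}\label{squeeze}
Let $f$ be continuous on $M$, let $z\in M$, and let $\eta>0$. There is a diffeomorphism $\phi$ isotopic to the identity with $\|f\circ\phi-f(z)\|_{L^p}<\eta$.
\end{lem}

\begin{proof}
The map $\exp_z$ is a diffeomorphism from a star-shaped open set $V\subset T_zM$ onto the complement of the cut locus, which has full measure. Choose a compact star-shaped set $D\subset V$ for which the volume of $M\setminus\exp_zD$ is so small that
\[
2\max|f|\cdot\operatorname{Vol}(M\setminus\exp_zD)^{1/p}<\eta/2 .
\]
Multiply the vector field $v\mapsto-v$ by a function in $C_c^\infty(V)$ equal to $1$ near $D$, and transfer it to $M$. Its flow satisfies $\phi_t(\exp_zv)=\exp_z(e^{-t}v)$ for $v\in D$ and $t\geq0$. Thus $f\circ\phi_t\to f(z)$ uniformly on $\exp_zD$, and $\phi=\phi_t$ works for large $t$.
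\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take any smooth compatible metric $g_0$, any finite $p>2n$, and a point $z$ with $f(z)<0$. Choose $c>0$ so large that $cf(z)<\min s(g_0)$. Let $\eta$ be given by Theorem \ref{fixed} for the constant function $f_0=cf(z)$.

By Lemma \ref{squeeze}, $\|cf\circ\phi-f_0\|_{L^p}<\eta$ for some $\phi$ isotopic to the identity. Hence $cf\circ\phi=s(g)$ for a smooth $\omega$-almost-K\"ahler metric $g$. Put $\varphi=\phi^{-1}$. The metric $c\,\varphi^*g$ is compatible with $c\,\varphi^*\omega\in[[\omega]]$, and its scalar curvature is $c^{-1}s(g)\circ\varphi=f$.
\end{proof}

\begin{remark}
For $f=f_0$, the numbers $\delta$ and $\eps$ in section 4 may be taken arbitrarily small. So every smooth $f<s(g_0)$ is the scalar curvature of compatible metrics arbitrarily $C^0$-close to $g_0$. This is an almost-K\"ahler counterpart, under a strict inequality, of the theorem of \cite{MR}.
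\end{remark}

\begin{remark}
Kim and Sung define $Z(M,[[\omega]])$ as the supremum of the normalized total scalar curvature over the metrics in $[[\omega]]$, and $Z(M)$ as the supremum over all classes. They propose a classification of scalar curvature functions according to the signs of these numbers \cite[Question 1.3]{KS}.

If $Z(M,[[\omega]])\leq0$, the scalar curvature of a metric in $[[\omega]]$ has nonpositive integral, so it vanishes identically or takes a negative value. By Theorem \ref{main}, all smooth functions of the second kind occur. The same argument applies when $Z(M)\leq0$. This answers parts (b), (c), (b$'$) and (c$'$) of their question affirmatively.

We do not settle the case $Z>0$. However, if $[[\omega]]$ contains a metric $g_0$ with $s(g_0)>0$, then every smooth $f$ occurs: apply Theorem \ref{fixed} to $f_0=cf$ with $c>0$ small, and rescale.
\end{remark}

\begin{thebibliography}{99}

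\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I}, Comm. Pure Appl. Math. 12 (1959), 623--727.

\bibitem{ART} F. Aliouane, L. Rifford and M. Theilli\`ere, \emph{Almost prescribing scalar curvature by mixed convex integration}, arXiv:2505.08384.

\bibitem{Be} A. L. Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem{Bl} D. E. Blair, \emph{On the set of metrics associated to a symplectic or contact form}, Bull. Inst. Math. Acad. Sinica 11 (1983), 297--308.

\bibitem{FM} A. E. Fischer and J. E. Marsden, \emph{Deformations of the scalar curvature}, Duke Math. J. 42 (1975), 519--547.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Classics in Mathematics, Springer, 2001.

\bibitem{KW1} J. L. Kazdan and F. W. Warner, \emph{Existence and conformal deformation of metrics with prescribed Gaussian and scalar curvatures}, Ann. of Math. 101 (1975), 317--331.

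\bibitem{KW2} J. L. Kazdan and F. W. Warner, \emph{Scalar curvature and conformal deformation of Riemannian structure}, J. Differential Geom. 10 (1975), 113--134.

\bibitem{Ki} J. Kim, \emph{Almost K\"ahler metrics of negative scalar curvature on symplectic manifolds}, Math. Z. 262 (2009), 381--388.

\bibitem{KS} J. Kim and C. Sung, \emph{Scalar curvature functions of almost-K\"ahler metrics}, arXiv:1409.4004.

\bibitem{Lo} J. Lohkamp, \emph{Scalar curvature and hammocks}, Math. Ann. 313 (1999), 385--407.

\bibitem{MR} A. A. Mahamat and L. Rifford, \emph{Exactly prescribing scalar curvature by $C^0$-small metric perturbations}, arXiv:2612.43989.

\bibitem{Ta} M. E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed., Springer, 2011.

\bibitem{TW} A. Touati and J. Wan, \emph{Local flexibility of scalar curvature and applications}, arXiv:2612.39359.

\bibitem{Wa} J. Wan, \emph{Scalar curvature flexibility in the Riemannian Burnett compactness class}, arXiv:2608.08707.

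\end{thebibliography}

\end{document}
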